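# Poisson statistics and residual level repulsion at low energy in a non-integrable fermion chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study three spinless fermions on a long ring with a repulsion of range $R\ge2$, which includes the non-integrable $t$-$V_1$-$V_2$ chain. The couplings do not scale with the length, and are averaged over an arbitrarily small neighborhood of a generic point. We prove that the low energy spectrum is that of a Bethe ansatz Hamiltonian plus a three-body term which has rank one to leading order. The Dyson–Mehta statistic tends to its Poisson value, and the integrated spacing distribution lies within $s^R/R!$ of the Poisson law. Level repulsion survives at spacings proportional to the cube of the energy, where we obtain the limiting law in closed form.

---

The use of level statistics as a test of integrability goes back to two conjectures of quantum chaos. Generic integrable systems should have Poisson spectra [1], and chaotic systems should have the spectra of random matrices [2]. Exact diagonalization later showed the same division among lattice models of interacting particles [3].

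Di Stasio and Zotos [4] observed that the outcome of this test depends on the energy. For seven fermions on 21 sites, with nearest and next nearest neighbor repulsion, they found GOE statistics in the middle of the spectrum and a shift towards Poisson statistics at its bottom. They explained the shift by an integrable effective Hamiltonian, and left open whether a large system reaches the Poisson law or an intermediate one. Related numerical studies treat the Luttinger model [5] and the onset of chaos with increasing coupling or particle number [6].

Proofs of Poisson statistics for clean systems concern integrable models. Correlations of low order are known for flat tori and for lattice points near a curve after an average over parameters [7], a method that we borrow. Recently Lutsko proved Poisson pair correlation for the integrable three-particle Sutherland model [8]. We know of no proof for a non-integrable chain, either of the Poisson behavior or of the deviation from it.

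In this work we prove both for the Hamiltonian of [4] with three fermions, the smallest number for which the Bethe ansatz can fail. Finite filling is not covered. We build on the asymptotic Bethe ansatz and its failure through three-body diffraction [9]. The diffraction turns out to act like the point scatterer of a singular billiard [10], with a strength that is a lattice counterpart of the scattering hypervolume of Wang and Tan [11].

The Hamiltonian, on a ring of $L$ sites, is

$$H=-\sum_i(c_i^\dagger c_{i+1}+h.c.)+\sum_{r=1}^RV_r\sum_in_in_{i+r},\qquad V_r\ge0. \tag{1}$$

The case $R=2$ is the model of [4]. We fix $K\in(-\pi,\pi)$ and work in the three-particle sector whose total momentum $3p$ is the allowed value nearest to $K$. Energies are measured from $-6\cos p$. The mean spacing at low energy is

$$\delta=24\sqrt3\,\pi\cos p\,/L^2 .$$

Two real analytic functions $W(K,V)$ and $g(K,V)$ are defined below, and we show that neither vanishes identically. Hence $Wg\neq0$ on an open set of full measure. We draw $V$ from any smooth probability density $\mu$ with compact support in $(0,\infty)^R$ on which $Wg\ne0$. The support may be arbitrarily small, but does not depend on $L$.

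We examine the window $[\epsilon,2\epsilon]$ with $\epsilon=L^{-\beta}$, which contains about $\epsilon/\delta$ levels. Let $F_L(s)$ be $\delta/\epsilon$ times the mean number of its levels that are followed by a spacing at most $s\delta$. This is the integral of the spacing distribution $P(s)$. With $N(E)$ the number of levels below $E$, let $\Delta_3(\ell)$ be the mean of

$$\frac1\ell\min_{A,B}\int_0^\ell[N(E+x\delta)-Ax-B]^2dx$$

over $V$ and over $E$ in the window.

Our results are the following. *There is $\beta_0(R)>0$ such that, for $0<\beta<\beta_0$ and $L\to\infty$:*

**(A)** *For all fixed $\ell,s>0$,*

$$\Delta_3(\ell)\to\frac{\ell}{15},\qquad \limsup\big|F_L(s)-(1-e^{-s})\big|\le\frac{s^R}{R!}. \tag{2}$$

**(B)** *For every fixed $x>0$,*

$$\frac{F_L(x\epsilon^3)}{\epsilon^3}\to\Big\langle\sqrt{\big(x^2-s_*^2t^6\sin^2\!\alpha\,\sin^2\!\alpha'\big)_+}\Big\rangle,\qquad s_*=\frac{|g|}{96\sqrt3\,\pi\cos^4(K/3)}. \tag{3}$$

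*The bracket averages over $V$, over $t$ uniform in $[1,2]$, and over $\alpha,\alpha'$ uniform in $(0,\pi)$.*

For $R=2$ the proof gives $s-s^2/2\le F_L(s)\le s$ in the limit. At $s=1/2$ this means $F_L\ge0.375$, against $0.18$ for the Wigner surmise. Letting $R\to\infty$ after $L$ gives exactly $P(s)=e^{-s}$. A Poisson spectrum would give $x$ on the right of (3). The actual limit is asymptotic to $x$ for large $x$, but to a constant times $x^2\ln(1/x)$ for small $x$.

We now prove these statements. Constants $c,C>0$ do not depend on $L$, and estimates are uniform on the support of $\mu$.

Remove the factor $e^{ip(x_1+x_2+x_3)}$ from the wave function, and use the gaps $r_1=x_2-x_1$, $r_2=x_3-x_2$, $r_3=L-r_1-r_2$. The wave function then lives on a triangle and vanishes on its sides. Cyclic relabeling identifies the three corners, and the squared norm is one third of the sum over the triangle. Near the corner, $H$ agrees with the infinite-line operator $H_\infty$ on the wedge $r_1,r_2\ge1$.

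A plane wave with momenta $k_j=p+q_j$, $\sum q_j=0$, has energy

$$E(q)=\sum_j[2\cos p-2\cos(p+q_j)]=\cos p\sum_jq_j^2+O(|q|^3).$$

Its only minimum is $q=0$. Indeed, at a critical point all $\sin k_j$ agree, and unequal $k_j$ then give $\sum\cos k_j\le1<3\cos p$. The free Hamiltonian $H_0$ is therefore comparable to the Dirichlet form $\mathcal D(\phi)=\sum_{\rm bonds}|\phi(r)-\phi(r')|^2$. Hardy's inequality $\sum|\phi|^2/r_1^2\le C\mathcal D(\phi)$ gives

$$c\mathcal D\le H_0\le H\le C\mathcal D,\qquad|\phi(r)|^2\le C_r\mathcal D(\phi), \tag{4}$$

on the triangle and on the wedge. Thus $H_\infty^{-1}$ is defined on finitely supported functions by the Lax–Milgram lemma, and is analytic in $K$ and $V$.

We first construct approximate eigenfunctions. For two momenta near $p$, put $P=(k+k')/2$ and $\kappa=(k'-k)/2$. The two-body equation is

$$-2\cos P\,[u(r+1)+u(r-1)-2\cos\kappa\,u(r)]+V_ru(r)=0,\qquad u(0)=0 .$$

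Normalize its solution so that $u(r)=\sin(\kappa r+\theta(k,k'))$ for $r\ge R$. Since $V\ge0$, the solution at $\kappa=0$ is convex with non-zero slope. Hence $u$ and $\theta$ are analytic for small $\kappa$, and odd in $\kappa$. Set

$$f=i\sum_{\pi\in S_3}{\rm sgn}\,\pi\;\exp\Big[i\sum_jq_{\pi j}x_j+i\sum_{j<l}\theta(k_{\pi j},k_{\pi l})\Big].$$

Pairing the terms that differ by exchange of the first two momenta produces factors $\sin(\kappa r_1+\theta)$. Replacing these by $u(r_1)$ defines $f^{(1)}$, and $f^{(2)}$ is defined likewise for $r_2$.

The function $f^{(1)}+f^{(2)}-f$ solves the Schrödinger equation on the wedge whenever $r_1>R$ or $r_2>R$. It is analytic and antisymmetric in $q$, so it equals $\frac12\Pi(q)h_q$, where $\Pi=\prod_{j<l}(q_l-q_j)$ and $h_q$ is analytic and symmetric in $q$. The residual

$$\rho_q=(H_\infty-E(q))h_q$$

is supported in the finite corner $r_1,r_2\le R$. We define the three-body amplitude by

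$$g=\langle h_0,\rho_0\rangle-\langle\rho_0,H_\infty^{-1}\rho_0\rangle. \tag{5}$$

For nearest neighbor interaction $\rho_q=0$, so $g=0$. To see that $g\not\equiv0$, take $K=0$, $V_2=2v$ and all other couplings zero. Expansion at small $q$ gives

$$h_0=\hat f+\delta_{r_1,1}\chi(r_2)+\delta_{r_2,1}\chi(r_1),\qquad \hat f=(r_1-a)(r_2-a)(r_1+r_2-2a)+c_0,$$

with $\chi$ a polynomial. The equations on the lines $r_1=2$ and $r_1=1$ are

$$\chi(r)+\chi(r+1)=2v\hat f(2,r),\qquad 6\chi(r)-\chi(r+1)-\chi(r-1)+\hat f(0,r)+\hat f(0,r+1)=0 .$$

They give $a=4v/(1+2v)$ and, up to $O(v^3)$,

$$c_0=8v-48v^2,\qquad\chi(r)=\frac a2\Big(r+\frac{1-3a}2\Big)^2-\frac52v+21v^2 .$$

To the same order, the only non-zero residuals are

$$\rho_0(1,1)=2vh_0(1,1)+2\chi(0)=-8v^2,\qquad\rho_0(1,2)=\rho_0(2,1)=2v\chi(2)=20v^2 .$$

At $v=0$ we have $h_0(1,1)=2$ and $h_0(1,2)=6$. Therefore $g=224v^2+O(v^3)=56V_2^2+O(V_2^3)$.

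On the ring, $f$ has the cyclic symmetry if

$$Lk_j=2\pi n_j+2\sum_{l\ne j}\theta(k_j,k_l). \tag{6}$$

Put $\Lambda=\epsilon\ln L$. We use as labels $\sigma$ the integer triples $n_1<n_2<n_3$ of the sector, with $2\pi n_j/L$ near $p$, whose free energy $E^0_\sigma$ is at most $\Lambda$. For each label, (6) has a unique nearby solution $q_\sigma$ by contraction. We call $E_\sigma=E(q_\sigma)$ the Bethe levels. They are distinct for almost every $V$, as shown below, and we consider only such $V$.

Let $\Psi_\sigma=L^{-1}[f+\sum_{i=1}^3(f^{(i)}-f)]$. Near the corner it equals $w_\sigma h_{q_\sigma}$, and

$$(H-E_\sigma)\Psi_\sigma=w_\sigma\rho_{q_\sigma},\qquad w_\sigma=\frac{\Pi(q_\sigma)}{2L},\qquad w_\sigma^2\le C\Lambda^3\delta. \tag{7}$$

These states are nearly orthonormal and nearly complete at low energy. Let $U$ be the matrix with columns $\Psi_\sigma$, and let $U_0$ be its value at $V=0$, an isometry made of Slater determinants. We claim that

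$$\|U-U_0\|\le C\Lambda^{1/4}. \tag{8}$$

The amplitudes in $f$ differ from the free ones by $O(\sqrt\Lambda)$, and the momenta by $O(\sqrt\Lambda/L)$. Following [12], expand the momentum shift in powers of $r_1/L$ and $r_2/L$, and apply Parseval's identity to each power. This bounds the contribution of $f$ by $C\sqrt\Lambda$. Each $f^{(i)}-f$ lives on fewer than $R$ lines, and on each line a free frequency is shared by $O(\sqrt\Lambda L)$ labels. The same expansion and the Cauchy–Schwarz inequality bound its contribution by $C\Lambda^{1/4}$.

Let $Q$ project on the orthogonal complement of the range of $U$. By (8) and $H\ge H_0$,

$$QHQ\ge\tfrac12\Lambda\,Q. \tag{9}$$

We also need the individual overlaps. By (7),

$$(E_\tau-E_\sigma)\langle\Psi_\sigma,\Psi_\tau\rangle=w_\sigma w_\tau B(q_\sigma,q_\tau),\qquad B(q,q')=\langle\rho_q,h_{q'}\rangle-\langle h_q,\rho_{q'}\rangle .$$

The form $B$ vanishes when $E(q)=E(q')$. By continuity it suffices to treat two different triples with $\Pi\neq0$. They have no momentum in common, since one momentum, the total momentum and the energy determine the other two. Let $X$ be a smooth cutoff in $(r_1+r_2)/\varrho$, equal to one near the corner. Then $B=\langle h_q,[H_\infty,X]h_{q'}\rangle$. The coefficients of the commutator are $O(1/\varrho)$ and vary on the scale $\varrho$. They multiply plane waves with non-zero frequency in both $r_1$ and $r_2$, or, on the lines near a side, with non-zero frequency along that side. Summation by parts gives $B=O(1/\varrho)$, so $B=0$.

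A symmetric analytic function of $q$ is an analytic function of $E(q)$ and $y=q_1q_2q_3$. Hence $B=(E(q')-E(q))\,b(q,q')$ with $b$ analytic, and

$$\langle\Psi_\sigma,\Psi_\tau\rangle=Z_\sigma\delta_{\sigma\tau}+w_\sigma w_\tau b(q_\sigma,q_\tau),\qquad Z_\sigma=1+o(1).$$

We can now eliminate the high energy states. For $0\le E\le3\epsilon$, (9) shows that $Q(H-E)Q$ is positive on the range of $Q$. Call its inverse $\Gamma_E$. Then $N(E)$ is the number of negative eigenvalues of the Schur complement on the range of $U$. After absorbing $Z_\sigma^{-1/2}$ into $w_\sigma$, this complement is

$$M_{\sigma\tau}(E)=(E_\sigma-E)\delta_{\sigma\tau}+w_\sigma w_\tau\mathcal T_E(q_\sigma,q_\tau), \tag{10}$$

$$\mathcal T_E(q,q')=(E(q')-E)\,b(q,q')+\langle h_q,\rho_{q'}\rangle-\langle\rho_q,\Gamma_E\rho_{q'}\rangle .$$

By (4) and (9), the kernel $\mathcal T_E$ is analytic and bounded on a fixed complex neighborhood of the origin, uniformly in $L$ and $E$. Moreover

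$$\mathcal T_E(q_\sigma,q_\tau)=g+o(1). \tag{11}$$

To prove (11) it remains to find the limit of $\phi_L=\Gamma_E\rho_0$, along any sequence of $E$ and any convergent sequence of $V$. By (4) and (9), $\mathcal D(\phi_L)\le C$ and $\|\phi_L\|\le C\Lambda^{-1/2}$. For a finitely supported $\xi$, (7) and (8) give $\|(1-Q)\xi\|\le C\Lambda^2$. So the identity $\langle Q\xi,(H-E)\phi_L\rangle=\langle Q\xi,\rho_0\rangle$ shows that every pointwise limit solves $H_\infty\phi=\rho_0$ with $\mathcal D(\phi)<\infty$. By Hardy's inequality, the cutoffs $X\phi$ converge to $\phi$ in the norm $\mathcal D$. Hence $\phi=H_\infty^{-1}\rho_0$, which proves (11).

Equations (10) and (11) give the effective Hamiltonian: the Bethe levels plus $g|w\rangle\langle w|$.

We turn to the statistics of the Bethe levels. Let $y_\sigma$ be the value of $y$ at the free momenta. Let $\alpha_\sigma\in(0,\pi)$ be three times their polar angle in the plane $\sum q_j=0$, measured from a wall $\Pi=0$. Then $\Pi^2=\frac12(\sum q_j^2)^3\sin^2\alpha$. By (6) and the implicit function theorem,

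$$E_\sigma=E_\sigma^0+L^{-1}\mathcal E(E^0_\sigma,y_\sigma,V,1/L) \tag{12}$$

with $\mathcal E$ analytic. Put $v_r=\partial\mathcal E/\partial V_r$, and define

$$W=\det[\partial_y^jv_r]_{j,r=1}^R\quad\text{at }E^0=y=1/L=0 .$$

To see that $W\not\equiv0$, take $V=0$. The Born phase shift $\partial\theta/\partial V_r=-\sin^2(\kappa r)/(2\cos P\sin\kappa)$ gives

$$v_r=9-\Big|\sum_je^{irq_j}\Big|^2 .$$

This is a polynomial in $\zeta=\sum_je^{iq_j}$ and $\bar\zeta$. The locus $E^0=0$ is the line $\zeta=3+ie^{-ip}z$, on which $z$ is a regular coordinate in place of $y$. The Wronskian in $z$ is a trigonometric polynomial in $p$, so we may test it at $p=\pi/2$. There $\zeta=1+2\cos\varphi$ and $v_r=9-(1+2\cos r\varphi)^2$. For $j\ge1$, the coefficient of $\varphi^{2j}$ is $r^{2j}$ times a non-zero number independent of $r$. The Wronskian is thus a non-zero multiple of a Vandermonde determinant.

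If $E_\sigma=E_\tau$ for $\sigma\ne\tau$, then (12) gives $|E^0_\sigma-E^0_\tau|\le C|y_\sigma-y_\tau|/L$ and $y_\sigma\ne y_\tau$. Since $W\ne0$, the difference $E_\sigma-E_\tau$ has a non-zero gradient in $V$. This shows that the levels are distinct for almost every $V$.

We use van der Corput's estimate [13]: if $|\phi''|\asymp1/\varrho$ on an interval of length $O(\varrho)$, then the sum of $\{\phi(m)\}-\frac12$ over its integers is $O(\varrho^{2/3})$. At fixed $V$ and energy of order $\epsilon$, the level curves of (12) in the lattice of labels have curvature $\asymp1/(\sqrt\epsilon L)$. Comparing with the area, the number of Bethe levels in an energy interval of length $\ell\delta$, $\ell\le L^{5/6}$, with $\alpha$ in an interval $A$, is

$$\ell\,\big(|A|/\pi+O(\sqrt\epsilon)\big)+O(L^{2/3}). \tag{13}$$

Call labels *$\lambda$-separated* if their values of $y$ differ pairwise by more than $\lambda$. Write $\preceq$ for an inequality up to a factor $C\epsilon^{-C}$, whose exponent depends only on $R$. Let $2\le k\le R+1$ and $\lambda=L^{-c}$, with $c$ small in terms of $R$ and $\beta$ small in terms of $c$. We prove two counting statements.

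**(i)** *Fix $\sigma_1$ with free energy in $[\epsilon/2,3\epsilon]$, and intervals $I_i\subset[-L^{5/6},L^{5/6}]$ and $A_i\subset(0,\pi)$ for $2\le i\le k$. The mean number of $\lambda$-separated tuples $(\sigma_1,\dots,\sigma_k)$ with $E_{\sigma_i}-E_{\sigma_1}\in\delta I_i$ and $\alpha_{\sigma_i}\in A_i$ is, uniformly,*

$$\prod_i|I_i|\;\Big[\prod_i\frac{|A_i|}\pi+o(1)\Big].$$

Only tuples whose free energies agree within $O(1/L)$ can contribute, and there are $O(L^{k-1})$ of them. For each, consider the map $V\mapsto(X_2,\dots,X_k)$ with $X_i=L(E_{\sigma_i}-E_{\sigma_1})$. Its derivatives are bounded, and its Jacobian has rows $v(y_i)-v(y_1)+O(1/L)$. The divided differences in $y$ are combinations of these rows with coefficients $O(\lambda^{-R})$. Up to factorials, they tend to the first $k-1$ rows of the Wronskian matrix. The smallest singular value is therefore at least a constant times $\lambda^R$.

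By the implicit function theorem, the image of $\mu$ has a density with $C^1$ norm $O(\lambda^{-C})$. The mean count divided by $\prod|I_i|$ thus changes by only $O(\lambda^{-C}L^{-1/6})$ when every $I_i$ is replaced by $[0,L^{5/6}]$. For these long intervals we count at fixed $V$ by (13). The separation condition removes a fraction $\preceq\lambda^{1/2}+L^{-1/6}$. This proves (i).

**(ii)** *Let $L^{-1/6}\le\lambda'\le\lambda/2$ and $1\le\ell_i\le2L^{5/6}$. Consider tuples of distinct labels with free energies in $[\epsilon/2,3\epsilon]$, such that $|y_1-y_2|\le\lambda'$, the labels $\sigma_1,\sigma_3,\dots,\sigma_k$ are $\lambda$-separated, and $|E_{\sigma_i}-E_{\sigma_1}|\le\ell_i\delta$. Their mean number is*

$$\preceq L^2\lambda'^{1/3}\lambda^{-C}\prod_i\ell_i ,$$

*and the factor $\lambda^{-C}$ is absent for $k=2$.*

We first show that for $1/L\le Y\le1$,

$$\#\{\sigma\ne\tau:\ |y_\sigma-y_\tau|\le Y,\ |E^0_\sigma-E^0_\tau|\le Y/L\}\preceq L^3Y^{4/3}. \tag{14}$$

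Let $m$ be the lattice vector from $\sigma$ to $\tau$. The Jacobian of $(E^0,y)$ with respect to $q$ is $\Pi(q)$ times a non-vanishing factor. So along a level curve $y$ is monotone, with slope $\succeq$ the distance to the walls, which the curve meets at right angles. The two labels lie within lattice distance $\preceq1$ of one level curve. If the arc between them reaches lattice distance $\varrho$ from the walls, then

$$|m|\preceq1+\min(L\sqrt Y,\,L^2Y/\varrho).$$

For $\varrho\ge LY^{1/3}$ this gives $|m|\preceq LY^{2/3}$. Otherwise the arc makes an angle $\preceq Y^{1/3}$ with the normal to a wall, so $m$ lies in a rectangle with sides $\preceq LY^{1/2}$ and $\preceq LY^{5/6}$. In all there are $\preceq L^2Y^{4/3}$ vectors $m$, each of length $\preceq L\sqrt Y$.

For given $m$, strict convexity makes $E^0(n+m)-E^0(n)$ monotone along one lattice direction, at a rate at least $c|m|/L^2$. This leaves $O(L+L^2Y/|m|)$ choices of $\sigma$. Summing over $m$ proves (14).

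Now suppose $|y_1-y_2|\asymp Y\ge\ell_2/L$. By (12), a contributing pair has $|E^0_{\sigma_1}-E^0_{\sigma_2}|\le CY/L$, so (14) applies. The Jacobian argument of (i) applies to $(X_2/Y,X_3,\dots,X_k)$, and bounds its density by $C\lambda^{-C}$. Each tuple therefore has probability at most $C\lambda^{-C}Y^{-1}\prod_i(\ell_i/L)$. There are $O(L^{k-2})$ choices of the other labels, so the contribution is $\preceq L^2Y^{1/3}\lambda^{-C}\prod_i\ell_i$. We sum this over dyadic $Y\le\lambda'$. For $|y_1-y_2|\le\ell_2/L$, use (14) with $Y\asymp\ell_2/L$ and drop the condition on $X_2$. This proves (ii).

Choose $\lambda_2=L^{-c_2}$ so that (i) holds. Then choose $\lambda_1=L^{-c_1}$ with $c_1$ so small that $\lambda_2^{1/3}\lambda_1^{-C}$ is a negative power of $L$. Finally take $\beta_0$ small enough that the factors $\epsilon^{-C}$ do not cancel these gains, and that the remaining errors, written $O(L^{-c})$ below, are $o(\epsilon^{10})$.

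Per label $\sigma$ and on average, (i) and (ii) give two bounds for $\ell,\ell'\le L^{5/6}$. The number of $\tau\neq\sigma$ within $\ell\delta$ of $E_\sigma$ that are not $\lambda_1$-separated from $\sigma$ is

$$O(L^{-c})(1+\ell). \tag{15}$$

The number of pairs $\tau\ne\tau'$, both $\lambda_1$-separated from $\sigma$, within $\ell\delta$ and $\ell'\delta$ of $E_\sigma$ is at most

$$C\ell\ell'+O(L^{-c})(1+\ell)(1+\ell'). \tag{16}$$

For (16), use (i) if $\tau$ and $\tau'$ are $\lambda_2$-separated, and (ii) otherwise.

Statement (A) for the Bethe levels follows. By (i) and (15) their pair correlation tends to one. The mean of $\Delta_3$ depends only on the density and the pair correlation, so it tends to the Poisson value $\ell/15$.

For the spacings, delete each level that has another within $s\delta$ from which it is not $\lambda_2$-separated. By (ii) this removes a vanishing fraction. For a remaining $\sigma$, let $\nu$ count the remaining levels in $(E_\sigma,E_\sigma+s\delta]$. By (i), the mean of $\binom\nu j$ is at most $s^j/j!+o(1)$ for $j\le R$. For $j<R$ it is also at least $s^j/j!-o(1)$. To see this, count the $\lambda_1$-separated tuples by (i), and use (ii) with $k=j+2$ to discard those containing a deleted level. The Bonferroni inequalities now place the frequency of $\nu\ge1$ between the Taylor polynomials of $1-e^{-s}$ of degrees $R-1$ and $R$, up to $o(1)$. This is the second part of (2).

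It remains to pass from the Bethe levels to the spectrum of $H$. Let $N_B$ be their counting function. We use two properties of (10).

First, truncate the Taylor series of $\mathcal T_E$ at a fixed degree, so high that the remainder in (10) has norm at most $\delta/L$. This is possible because $\Lambda$ decays as a power of $L$. The truncated term has rank $d$ independent of $L$, so

$$N_B(E-\delta/L)-d\le N(E)\le N_B(E+\delta/L)+d. \tag{17}$$

Second, put $\eta=C_0\Lambda^3\delta$ with $C_0$ large. For a set $A$ of labels, let

$$S_A(E)=\sum_{\tau\notin A}\frac{\eta}{|E_\tau-E|}.$$

Divide the rows and columns of $M$ outside $A$ by $|E_\tau-E|^{1/2}$. This block becomes a diagonal matrix of signs plus a matrix of norm at most $S_A$. If $S_A<1$, it therefore has the same signature as the unperturbed block. If $S_A=o(1)$, its Schur complement on $A$ is, by (11),

$$(E_\sigma-E)\delta_{\sigma\tau}+(g+o(1))\,w_\sigma w_\tau. \tag{18}$$

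In particular $N(E)=N_B(E)$ whenever $S_\emptyset(E)<1$. The average of $\sum_\tau\min(1,\eta/|E_\tau-E|)$ over the window is $O(\Lambda^3\ln L)$. So the equality fails only for a vanishing fraction of energies. Together with (17) and the pair correlation, this shows that $N-N_B\to0$ in mean square, and the limit of $\Delta_3$ carries over to $H$.

For individual spacings, fix $\sigma$ in or near the window. Let $\sigma'$ be the label of the nearest other Bethe level, and put $\omega_\tau=\min(1,\eta/|E_\tau-E_\sigma|)$. Call $\sigma$ *good* if

$$\sum_{\tau\ne\sigma,\sigma'}\omega_\tau\le\sqrt\epsilon ,$$

and *bad* otherwise. We split this sum into three parts. Levels farther than $L^{5/6}\delta$ contribute $O(\Lambda^3\ln L)$, by (13). Nearer levels that are not $\lambda_1$-separated from $\sigma$ contribute $O(L^{-c})$ on average, by (15). For the rest, the square of the sum without its largest term is at most $\sum_{\tau\ne\tau'}\omega_\tau\omega_{\tau'}$. By (16) and a dyadic decomposition, this has mean $O(\Lambda^6\ln^2L)$. Markov's inequality shows that the mean fraction of bad labels is

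$$O(\epsilon^5\ln^8L)=o(\epsilon^3). \tag{19}$$

Assign each eigenvalue of $H$ to the nearest Bethe level. By (17), a bad label receives at most $2d+1$ eigenvalues, plus the number of other Bethe levels within $2\delta/L$ of it. By (i), (15) and (19), these eigenvalues form a mean fraction $o(\epsilon^3)$ of the total.

Let $\sigma$ be good. Consider the energies that are assigned to $\sigma$ or lie within $\eta$ of $E_\sigma$. They form an interval on which $|E_\tau-E|\ge|E_\tau-E_\sigma|/2$ for $\tau\neq\sigma,\sigma'$, so that $S_{\{\sigma,\sigma'\}}\le2\sqrt\epsilon$. By (18), the eigenvalues of $H$ in this interval are, within $o(\epsilon^3\delta)$, those of

$$\begin{pmatrix}E_\sigma+gw_\sigma^2&gw_\sigma w_{\sigma'}\\ gw_\sigma w_{\sigma'}&E_{\sigma'}+gw_{\sigma'}^2\end{pmatrix} \tag{20}$$

that fall in it. Here, by (7),

$$\frac{w_\sigma^2}{\delta}=\frac{E_\sigma^3\sin^2\alpha_\sigma}{192\sqrt3\,\pi\cos^4p}+o(\epsilon^3). \tag{21}$$

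Thus, apart from a vanishing fraction, the two spectra are matched one to one within $O(\epsilon^3\delta)$. This transfers the bounds on the spacings and completes (A).

For (B), the same description matches spacings of order $\epsilon^3\delta$ with pairs of Bethe levels whose matrix (20) has that splitting. The exceptions have frequency $o(\epsilon^3)$. For eigenvalues of $H$ this was just shown. For Bethe pairs with a bad member it follows from (15), (16) and (19), because a number $n$ of close neighbors obeys $n\le1+n(n-1)$.

Write $E_\sigma=t\epsilon$. By (21), the splitting of (20), in units of $\epsilon^3\delta$, is

$$\sqrt{z^2+s_*^2t^6\sin^2\!\alpha_\sigma\sin^2\!\alpha_{\sigma'}}+o(1),$$

where $z$ is the difference of the diagonal entries in the same units. Partition $V$ smoothly, and $t$ and the angles sharply, into small cells. On each cell, $z$ is $(E_\sigma-E_{\sigma'})/(\epsilon^3\delta)$ plus a nearly constant shift. Statement (i) with $k=2$ says that the angles are uniform and that $z$ has density $\epsilon^3$ per level. The splitting is at most $x$ on a $z$-interval whose length is twice the square root in (3). Each pair has been counted twice, so refining the partition gives (3).

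In conclusion, we have derived the effective Hamiltonian behind the mechanism proposed in [4], and the statistics it produces, in the three-particle sector of a non-integrable chain with fixed couplings. In this sector the answer to the question of [4] depends on the resolution. On the scale of the mean spacing, $\Delta_3$ and $P(0)$ take their Poisson values. Below a spacing of order $|g|E^3$ the levels still repel, so the width of the dip in $P(s)$ measures the three-body amplitude that breaks integrability.

Two questions remain. At fixed $R$ we determine the integrated spacing distribution only up to $s^R/R!$, because the average supplies $R$ parameters. With four or more particles the three-body term no longer has bounded rank, and a proof at finite filling would have to control successive three-body collisions.
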